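# An elementary proof of the gap and the 1/3 plateau for the $V_1$ interaction on a thin torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Xue proved that the full $V_1$ interaction on a thin torus has a uniform spectral gap, a density plateau at filling $1/3$, and a rank-three ground-state bundle of Chern number one. Their proof rests on a general stability theorem for gapped spin systems and on the torus Laughlin states. We give a direct proof that uses neither. The gap follows from one cubic identity, and the plateau from the triangle inequality in a weighted norm. We also obtain the gap at every particle number and the exact asymptotic width of the plateau.

## 1. Introduction

### Setting

Let $c_j$, $j\in\mathbb Z$, be the annihilation operators on $\bigwedge\mathbb C^L$, with $c_{j+L}=c_j$. Put $n_j=c_j^*c_j$ and $\mathcal N=\sum_{j\bmod L}n_j$. For $\kappa>0$, the $V_1$ interaction on the torus with sides $2\pi/\kappa$ and $\kappa L$ is

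$$
H=\sum_{R\in\frac12\mathbb Z/L\mathbb Z}Q_R^*Q_R,\qquad
Q_R=\sum_{x>0,\ x-R\in\mathbb Z}x\,e^{-\kappa^2x^2}c_{R+x}c_{R-x}.
$$

Throughout, $\varepsilon=e^{-2\kappa^2}$. Let $E(N)$ be the lowest eigenvalue of $H$ on $\bigwedge^N\mathbb C^L$, and set

$$
\alpha_\kappa(\mu)=\lim_{L\to\infty,\ 6\mid L}\ \frac1L\max_N\{\mu N-E(N)\}.
$$

Let $W^{\rm full}$ be the length of the maximal interval starting at $0$ on which $\alpha_\kappa(\mu)=\mu/3$. The classical width is

$$
W^{\rm cl}=3\sum_{k\ge1}k\,[V(3k-1)-2V(3k)+V(3k+1)],\qquad V(s)=\tfrac14s^2e^{-\kappa^2s^2/2}.
$$

Since $V(2)=\varepsilon$, we have $W^{\rm cl}=3\varepsilon+O(e^{-9\kappa^2/2})$ as $\kappa\to\infty$. Finally, $H(\theta)$ denotes the interaction with boundary twists $\theta\in(\mathbb R/2\pi\mathbb Z)^2$, recalled in Section 5.

We reprove the main theorem of [SX], its Theorem 1.4. The separate theorems of [SX] on the classical, diagonal and Coulomb models are neither used nor reproved.

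**Theorem A (Shi–Xue).** *For each $0<t<3$ there are $\kappa_t,g_t>0$ such that, for $\kappa\ge\kappa_t$ and $L\in6\mathbb N$:*

1. *For $0<\mu<t\varepsilon$, the unique minimizer of $E(N)-\mu N$ is $N=L/3$.*
2. *At $N=L/3$, the gap above the lowest eigenspace is at least $g_t\varepsilon$, uniformly in $\theta$.*
3. *These eigenspaces form a rank-three bundle of Chern number one over the torus of twists.*

*For every $\kappa>0$, the limit $\alpha_\kappa$ exists and is not affine with slope in $(0,1/3)$ on any nonempty open interval. Moreover, $\liminf_{\kappa\to\infty}W^{\rm full}/W^{\rm cl}\ge1$.*

### Previous work

Nachtergaele, Warzel and Young [NWY] and Warzel and Young [WY] proved uniform gaps for a finite-range truncation of the interaction. Lemm, Nachtergaele, Warzel and Young [LNWY] proved that the charge gap dominates the neutral gap. For the full interaction on the sphere, a uniform gap was proved by OpenAI [O] and by Scheer and Khalaf [SK], and Gao [G] improved the constant. The papers [O, G] also treat the plane. These three proofs use finite computational certificates, and they do not give the torus plateau.

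The only proof of Theorem A that I know is that of [SX]. It maps $H$ to a spin chain and bounds a weighted interaction norm. It then invokes the stability theory of Nachtergaele, Sims and Young [NSY], in the version for broken translation symmetry. That theory, built on Lieb–Robinson bounds and the spectral flow, carries the main difficulty. The Haldane–Rezayi states [HR] identify the perturbed eigenvalues, and two gapped homotopies give the Chern number.

### What is new

We remove all of these ingredients and prove a stronger statement.

**Theorem B.** *There are absolute constants $C$ and $\kappa_0$, with $Ce^{-2\kappa_0^2}\le\frac12$, such that the following hold for $\kappa\ge\kappa_0$ and $L\ge5$.*

**(a)** *On the whole Fock space, $H$ has no eigenvalue in $(0,(1-C\varepsilon)\varepsilon)$. The dimension of its $N$-particle kernel is the number of $N$-element subsets of $\mathbb Z/L\mathbb Z$ with no two points at distance $1$ or $2$.*

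**(b)** $H\ge(1-C\varepsilon)\,\varepsilon\,(3\mathcal N-L)$.

**(c)** *At each particle number $N$, the operator $H(\theta)$ is unitarily equivalent to $H$. If the kernels have dimension $r$, they form a bundle of Chern number $rN/L$.*

**(d)** $|W^{\rm full}-3\varepsilon|\le3C\varepsilon^2$.

*In addition:*

**(e)** *For every $\kappa>0$, the limit $\alpha_\kappa$ exists and is not affine with slope in $(0,1/3)$ on any nonempty open interval.*

*Theorem B implies Theorem A.* Let $6\mid L$. By (a), $E(N)=0$ for $N\le L/3$. At $N=L/3$ the kernel has dimension three and the gap is at least $\varepsilon/2$. Together with (c), this gives items 2 and 3 with $g_t=\frac12$. Item 1 follows from (b) as soon as $3(1-C\varepsilon)\ge t$. The remaining claims follow from (d) and (e). In fact, $W^{\rm full}/W^{\rm cl}\to1$. ∎

Several ideas are borrowed. Proving a gap by bounding $H^2$ below is Knabe's approach [K], and identity (5) below also appears in [O, SK]. Lemma 1 is the torus form of three null relations used on the sphere in [O]; see [G, §2.1]. The picture of fractional charges as domain walls is standard [BK]. The Chern number computation follows the translation-symmetry reasoning of [NTW].

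The two new steps are the following.

- On a thin torus, the null relations alone control $H^2$, with no four-body estimate (Section 3).
- Excess charge can be assigned to domain walls in a way that is stable under local moves (Section 4).

## 2. Normalization

In Sections 2–4 we assume $\kappa\ge2$ and $L\ge5$. Constants in $O(\cdot)$ are absolute. Unless stated otherwise, $R$ and $S$ run over $\frac12\mathbb Z/L\mathbb Z$.

For $x\in\frac12\mathbb Z$, put $u_x=1$ if $x\in\mathbb Z$, and $u_x=\frac12$ otherwise. For $x>0$, let $p_R^x=c_{R+x}c_{R-x}$ if $x-R\in\mathbb Z$, and $p_R^x=0$ otherwise. Write $p_R=p_R^{u_R}$. Thus the operators $p_R$ remove the *close pairs*, meaning pairs at distance $1$ or $2$.

Divide $Q_R$ by its leading coefficient:

$$
q_R:=\frac{Q_R}{u_Re^{-\kappa^2u_R^2}}=p_R+\sum_{x>1}\lambda_xp_R^x,\qquad
\lambda_x=\frac{x}{u_x}e^{-\kappa^2(x^2-u_x^2)}. \tag{1}
$$

For $x>1$ we have $x^2-u_x^2\ge2$, so Gaussian decay gives

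$$
\rho:=\sum_{x>1}64^x\lambda_x=O(\varepsilon). \tag{2}
$$

Put $K=\sum_Rq_R^*q_R$. Since $\frac14e^{-\kappa^2/2}\ge2\varepsilon$,

$$
\varepsilon^{-1}H\ \ge\ \sum_{R\in\mathbb Z/L\mathbb Z}\bigl(q_R^*q_R+2q_{R+1/2}^*q_{R+1/2}\bigr)\ \ge\ K,
\qquad \ker H=\ker K. \tag{3}
$$

## 3. The gap

Two pair operators with a common site satisfy $c_b(c_ac_k)+c_a(c_bc_k)=0$. We show that the $q_R$ satisfy the same relation, up to a small error that is again built from the $q_R$.

**Lemma 1.** *Fix $m\in\mathbb Z$. For $y\in m+\frac32\mathbb Z$, put*

$$
R=\frac{m-y}3,\qquad T_y=c_{m-2R}\,q_R,\qquad \gamma(y)=\frac{y^2}3+u_y^2 .
$$

*Then, for every $P\in\operatorname{span}\{1,y,y^3\}$,*

$$
\sum_yP(y)\,u_y\,e^{-\kappa^2\gamma(y)}\,T_y=0. \tag{4}
$$

*Proof.* Since $u_y=u_R$, the sum equals $\sum_yP(y)e^{-\kappa^2y^2/3}c_{m-2R}Q_R$. Insert

$$
Q_R=\tfrac14\sum_{j_2+j_3=2R}(j_2-j_3)e^{-\kappa^2(j_2-j_3)^2/4}c_{j_2}c_{j_3},
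$$

where $j_2,j_3\in\mathbb Z$. Put $j_1=m-2R$ and $y_a=(3j_a-m)/2$. Then $y_1=y$ and $y_1+y_2+y_3=0$. We obtain the absolutely convergent sum

$$
\tfrac16\sum_{j_1+j_2+j_3=m}P(y_1)(y_2-y_3)\,e^{-\frac29\kappa^2(y_1^2+y_2^2+y_3^2)}\,c_{j_1}c_{j_2}c_{j_3}.
$$

The Gaussian and the operator product are invariant under cyclic permutations of the indices. It therefore suffices to show that $\sum_{\rm cyc}P(y_1)(y_2-y_3)=0$. This is clear for affine $P$. The $y_a$ are the roots of a monic cubic with no quadratic term, so $y^3$ agrees on them with an affine function. ∎

Let $J=\{\pm1,\pm2\}$. For $k\in\mathbb Z$ and $i\in J$, put $q_{k,i}=\operatorname{sgn}(i)\,q_{k+i/2}$. Its leading term is $c_{k+i}c_k$.

**Lemma 2.** *For $i,j\in J$, possibly equal, put $A_k=c_{k+j}q_{k,i}+c_{k+i}q_{k,j}$. Then, for every $\psi$,*

$$
\sum_{k\bmod L}\|A_k\psi\|^2\le O(\varepsilon)\,\langle\psi,K\psi\rangle .
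$$

*Proof.* Take $m=3k+i+j$ in Lemma 1. Then $y$ runs over $i+j+\frac32\mathbb Z$, and

$$
A_k=\operatorname{sgn}(i)\,T_{j-i/2}+\operatorname{sgn}(j)\,T_{i-j/2}.
$$

Up to the reflection $y\mapsto-y$, there are two possible lattices. Their smallest values of $\gamma$ are as follows.

- On $\frac32\mathbb Z$, the points $0,\pm\frac32,\pm3,\pm\frac92$ have $\gamma=1,1,4,7$.
- On $\frac12+\frac32\mathbb Z$, the points $\frac12,-1,2,-\frac52,\frac72$ have $\gamma=\frac13,\frac43,\frac73,\frac73,\frac{13}3$.

Choose $P$ from the table. The last column is the least value of $\gamma$ among the points with $P(y)\ne0$ that do not occur in $A_k$.

| $(i,j)$ | $A_k$ | $P(y)$ | $\gamma$ on $A_k$ | next $\gamma$ |
|---|---|---|---|---|
| $(1,1)$ | $2T_{1/2}$ | $1$ | $1/3$ | $4/3$ |
| $(2,2)$ | $2T_1$ | $y+\frac12$ | $4/3$ | $7/3$ |
| $(1,2)$ | $T_{3/2}+T_0$ | $y+\frac32$ | $1$ | $4$ |
| $(1,-1)$ | $T_{-3/2}-T_{3/2}$ | $y$ | $1$ | $4$ |
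| $(1,-2)$ | $T_{-5/2}-T_2$ | $(y-\frac12)^2(y+1)$ | $7/3$ | $13/3$ |
| $(2,-2)$ | $T_{-3}-T_3$ | $y(y^2-\frac94)$ | $4$ | $7$ |

None of these polynomials has a quadratic term. All other pairs $(i,j)$ arise by exchanging $i$ and $j$, or by negating both and using $P(-y)$.

In each row, the terms of (4) with least $\gamma$ form a nonzero multiple of $A_k$. Indeed, the values of $P(y)u_y$ at the points of $A_k$ are, row by row,

$$
\tfrac12;\qquad \tfrac32;\qquad \tfrac32,\tfrac32;\qquad -\tfrac34,\tfrac34;\qquad -\tfrac{27}4,\tfrac{27}4;\qquad -\tfrac{81}4,\tfrac{81}4 .
$$

Every other term has $\gamma$ larger by at least one. Solving (4) for $A_k$ therefore gives $A_k=\sum_y\xi_yT_y$, where the $\xi_y$ do not depend on $k$ and $\sum_y|\xi_y|=O(e^{-\kappa^2})$.

Finally, $\|T_y\psi\|\le\|q_{k+(i+j-y)/3}\psi\|$. Minkowski's inequality gives

$$
\sum_{k\bmod L}\|A_k\psi\|^2\le\Bigl(\sum_y|\xi_y|\Bigr)^2\langle\psi,K\psi\rangle .\qquad∎
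$$

**Proof of Theorem B(a).** Put $\varphi_R=q_R\psi$, so that $\|\varphi\|^2:=\sum_R\|\varphi_R\|^2=\langle\psi,K\psi\rangle$. The $q_R$ commute with each other, hence

$$
\|K\psi\|^2=\sum_{R,S}\langle\varphi_R,[q_R,q_S^*]\varphi_S\rangle+\sum_{R,S}\|q_Rq_S\psi\|^2. \tag{5}
$$

We discard the last sum.

For fixed $x,x'$, the commutator $[p_R^x,(p_S^{x'})^*]$ has norm at most $2$. It vanishes unless $R\pm x\equiv S\pm x'\pmod L$ for some choice of signs. As a matrix indexed by $(R,S)$, it has at most four nonzero entries in each row and column, so its norm is at most $8$. By (1) and (2), replacing $[q_R,q_S^*]$ by $[p_R,p_S^*]$ changes the first sum in (5) by at most

$$
8\bigl((2+\rho)^2-4\bigr)\|\varphi\|^2=O(\varepsilon)\|\varphi\|^2 .
$$

As $L\ge5$, distinct centres $R$ give distinct close pairs, which share at most one site. For sites $a,b\ne k$,

$$
[c_ac_k,(c_bc_k)^*]=
\begin{cases}1-n_k-n_a,&a=b,\\ -c_b^*c_a,&a\ne b.\end{cases}
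$$

Grouping terms by the shared site $k$ gives

$$
\sum_{R,S}\langle\varphi_R,[p_R,p_S^*]\varphi_S\rangle
=\|\varphi\|^2-\sum_{k\bmod L}\ \sum_{i,j\in J}\langle c_{k+j}q_{k,i}\psi,\ c_{k+i}q_{k,j}\psi\rangle .
$$

Here the terms with $i=j$ account for the number operators. Since $\operatorname{Re}\langle f,g\rangle\le\frac14\|f+g\|^2$, Lemma 2 bounds the subtracted sum above by $O(\varepsilon)\|\varphi\|^2$. Thus

$$
K^2\ge(1-C\varepsilon)K .
$$

So $K\ge1-C\varepsilon$ on $(\ker K)^\perp$, and (3) gives the gap for $H$.

To count the kernel, fix $L$ and $N$. By (1), the $N$-particle matrix $K$ is continuous in $\kappa\in[\kappa_0,\infty]$, with value $\sum_j(n_jn_{j+1}+n_jn_{j+2})$ at $\kappa=\infty$. It never has an eigenvalue in $(0,\frac12)$, so its nullity is constant. At $\kappa=\infty$, the nullity is the number of configurations with no close pair. ∎

## 4. The cost of excess charge

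A configuration with $D=3N-L>0$ contains at least $D$ close pairs, if adjacent pairs are counted twice. Replacing $p_R$ by $q_R$ at every centre would produce an error proportional to $L$, which is useless when $D$ is small. We therefore weight the centres so that the total weight is $D$. The next lemma supplies weights that remain under control when particles move.

**Lemma 3.** *Fix an integer $D\ge1$. To each $h:\mathbb Z\to\mathbb Z$ with $h(j+L)=h(j)+D$ one can assign $L$-periodic functions $w_h,v_h\ge0$, depending only on the increments of $h$, such that:*

1. $\sum_{j\bmod L}w_h(j)=\sum_{j\bmod L}v_h(j)=D$.
2. $w_h(j)\le(h(j)-h(j-1))_+$.
3. *For two such functions $h,h'$, we have $w_h\le3\cdot4^n\,v_{h'}$, where $n=\sum_{j\bmod L}|h(j)-h'(j)|$.*

*Proof.* We choose a random position at which $h$ crosses each level, as in Bayesian estimation of a change point. For $\ell\in\mathbb Z$, let

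$$
\Lambda_\ell=\{i\in\mathbb Z:h(i)\ge\ell\},\qquad
d_\ell(j)=\bigl|\Lambda_\ell\,\triangle\,\{j,j+1,\dots\}\bigr|<\infty .
$$

The increment $d_\ell(j+1)-d_\ell(j)$ is $+1$ if $j\in\Lambda_\ell$, and $-1$ otherwise. Thus $d_\ell$ grows linearly at both ends. Its local minima are exactly the $j$ with $h(j-1)<\ell\le h(j)$.

Let $\nu_\ell$ be the probability measure on $\mathbb Z$ proportional to $2^{-d_\ell(j)}$. Let $\tilde\nu_\ell$ be $\nu_\ell$ conditioned on the set of local minima.

Walking downhill from any $j$ ends at a local minimum $j_0$ with $d_\ell(j)=d_\ell(j_0)+|j-j_0|$. Since $\sum_{s\in\mathbb Z}2^{-|s|}=3$, the local minima have $\nu_\ell$-mass at least $\frac13$. Hence $\tilde\nu_\ell\le3\nu_\ell$. Define

$$
w_h=\sum_{\ell\in\mathbb Z}\tilde\nu_\ell,\qquad v_h=\sum_{\ell\in\mathbb Z}\nu_\ell .
$$

Adding an integer to $h$ only relabels the levels, so these functions depend only on the increments.

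We have $\nu_{\ell+D}(j+L)=\nu_\ell(j)$. Therefore $v_h$ is periodic, and

$$
\sum_{j\bmod L}v_h(j)=\sum_{\ell=1}^{D}\sum_{j\in\mathbb Z}\nu_\ell(j)=D.
$$

The same argument applies to $w_h$, which proves 1. Exactly $(h(j)-h(j-1))_+$ levels contribute to $w_h(j)$, each at most one, which proves 2.

For 3, consider the sets $\Lambda_\ell$ of $h$ and of $h'$. They differ at $i+sL$ only if

$$
\min\{h(i),h'(i)\}<\ell-sD\le\max\{h(i),h'(i)\}.
$$

This holds for at most $|h(i)-h'(i)|$ integers $s$. The two sets therefore differ in at most $n$ points, and the two functions $d_\ell$ differ by at most $n$. So the two measures $\nu_\ell$ differ by a factor of at most $4^n$. Thus $w_h\le3v_h\le3\cdot4^nv_{h'}$. ∎

**Proof of Theorem B(b).** Since $H\ge0$ and $H$ preserves particle number, we may fix $N$ with $D=3N-L\ge1$. Let $\psi$ be an $N$-particle unit vector, with coefficients $\psi(\omega)$ in the occupation basis. We view $\omega$ both as a subset of $\mathbb Z/L\mathbb Z$ and as a periodic binary sequence.

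*Heights.* Define a height function of $\omega$, up to an additive integer, by

$$
h(j)-h(j-1)=s_j(\omega)-1,\qquad s_j(\omega)=\omega_{j-1}+\omega_j+\omega_{j+1}.
$$

Then $h(j+L)=h(j)+D$. Write $w_\omega,v_\omega$ for the weights of Lemma 3.

Moving one particle from $a$ to $a+1$ lowers $h$ by one at the three sites $a-1,a,a+1$ of each period. This remains true if multiple occupancy is allowed at intermediate steps.

For an $(N-2)$-particle configuration $\eta$, write $\eta_R^x=\eta\cup\{R-x,R+x\}$ and $\eta_R=\eta_R^{u_R}$. When both sets have $N$ elements, they are joined by at most $2x$ unit moves. Lemma 3 then gives

$$
w_{\eta_R}(j)\le3\cdot4^{6x}\,v_{\eta_R^x}(j). \tag{6}
$$

*A weighted seminorm.* For a family $\varphi=(\varphi_R)$ of $(N-2)$-particle vectors, define

$$
\|\varphi\|_w^2=\sum_{j\bmod L}\ \sum_{R\in\{j-\frac12,\,j,\,j+\frac12\}}\ \sum_{\eta:\,|\eta_R|=N}\min\{1,w_{\eta_R}(j)\}\,|\varphi_R(\eta)|^2 .
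$$

The three centres $R$ correspond to the three pairs inside $\{j-1,j,j+1\}$. We apply this seminorm to the families $p\psi=(p_R\psi)_R$, $q\psi$ and $p^x\psi$. Note that, for $x-R\in\mathbb Z$, the coefficient $(p_R^x\psi)(\eta)$ equals $\pm\psi(\eta_R^x)$ if $|\eta_R^x|=N$, and vanishes otherwise.

First, $w_\omega(j)\le(s_j-1)_+\le\binom{s_j}2$, and $\binom{s_j}2$ is an integer. Hence $\min\{1,w_\omega(j)\}\binom{s_j}2\ge w_\omega(j)$, and

$$
\|p\psi\|_w^2=\sum_\omega|\psi(\omega)|^2\sum_{j\bmod L}\min\{1,w_\omega(j)\}\binom{s_j(\omega)}2\ \ge\ D. \tag{7}
$$

Second, the weights are at most one. Each integer centre occurs for one $j$, and each half-integer centre for two. By (3),

$$
\|q\psi\|_w^2\le\varepsilon^{-1}\langle\psi,H\psi\rangle. \tag{8}
$$

Third, for fixed $R$ and $x$, the map $\eta\mapsto\eta_R^x$ is injective on the $\eta$ with $|\eta_R^x|=N$. By (6),

$$
\|p^x\psi\|_w^2\le9\cdot4^{6x}\sum_\omega|\psi(\omega)|^2\sum_{j\bmod L}v_\omega(j)=(3\cdot64^x)^2D. \tag{9}
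$$

*Conclusion.* By (1), $p\psi=q\psi-\sum_{x>1}\lambda_xp^x\psi$. The triangle inequality and (7)–(9) give

$$
\sqrt D\le\sqrt{\varepsilon^{-1}\langle\psi,H\psi\rangle}+3\rho\sqrt D .
$$

For large $\kappa$ we have $3\rho<1$, so $\langle\psi,H\psi\rangle\ge(1-3\rho)^2\varepsilon D$. Now use (2). ∎

## 5. Boundary twists: proof of Theorem B(c)

We use the conventions of [SX]. Put $a=2\pi/\kappa$ and $b=\kappa L$. Let $\mathcal E(\theta)$ be the lowest eigenspace of $\frac12[(-i\partial_X+Y)^2-\partial_Y^2]$ with boundary conditions

$$
f(X+a,Y)=e^{-i\theta_1}f(X,Y),\qquad f(X,Y+b)=e^{i\theta_2-ibX}f(X,Y).
$$

For $\theta\in\mathbb R^2$, its standard orthonormal basis of Landau orbitals is

$$
e_m^\theta=\frac{\pi^{-1/4}}{\sqrt a}\sum_{j\equiv m\ (\mathrm{mod}\ L)}e^{-ij\theta_2/L}\,e^{ik_jX-(Y+k_j)^2/2},
\qquad k_j=\kappa\Bigl(j-\frac{\theta_1}{2\pi}\Bigr).
$$

This basis defines a unitary $U_\theta:\bigwedge^N\mathbb C^L\to\bigwedge^N\mathcal E(\theta)$.

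Let $\Phi=\sum_{m\bmod L}e_m^\theta(X,Y)c_m$ be the field operator. Up to a fixed normalization, $H(\theta)$ is defined by the contact form [TK]

$$
\int_0^a\!\!\int_0^b\|(\partial_X\Phi)\Phi\,\psi\|^2\,dY\,dX .
$$

This is the squared relative derivative of the wave function $U_\theta\psi$, integrated over the coincidence set of two particles. In particular, $H(\theta)$ depends only on the space $\mathcal E(\theta)$, so it is $2\pi$-periodic in each twist.

Collecting the terms with indices $R\pm x$ gives

$$
(\partial_X\Phi)\Phi=\frac{2i\kappa}{a\sqrt\pi}\sum_{R\in\frac12\mathbb Z}e^{-2iR\theta_2/L}\,e^{2ik_RX-(Y+k_R)^2}\,Q_R .
$$

Distinct values of $R$ are orthogonal in $X$. Since $Q_{R+L}=Q_R$ and $k_{R+L}=k_R+b$, the $Y$-integrals in each class modulo $L$ add up to $\int_{\mathbb R}e^{-2Y^2}dY$. The form is thus a $\theta$-independent multiple of $\langle\psi,H\psi\rangle$. After normalization, $H(\theta)=U_\theta HU_\theta^*$.

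Let $G$ be the $N$-particle kernel of $H$, with orthonormal basis $g_1,\dots,g_r$. The kernels $U_\theta G$ are smooth and periodic in $\theta$, so they form a rank-$r$ bundle. Over $\mathbb R^2$, its determinant line has the unit section

$$
\sigma(\theta)=U_\theta g_1\wedge\dots\wedge U_\theta g_r\in\textstyle\bigwedge^r(U_\theta G).
$$

The formula for the orbitals gives

$$
e_m^{\theta+(2\pi,0)}=e^{-i\theta_2/L}e_{m-1}^\theta,\qquad
e_m^{\theta+(0,2\pi)}=e^{-2\pi im/L}e_m^\theta .
$$

Hence $U_{\theta+(2\pi,0)}=e^{-iN\theta_2/L}U_\theta Z_1$ and $U_{\theta+(0,2\pi)}=U_\theta Z_2$, with constant unitaries $Z_1,Z_2$. These preserve $G$, because the kernels are periodic. With $z_s=\det(Z_s|_G)$, we get

$$
\sigma(\theta+(2\pi,0))=z_1e^{-irN\theta_2/L}\sigma(\theta),\qquad
\sigma(\theta+(0,2\pi))=z_2\,\sigma(\theta).
$$

Take any unitary connection on the determinant bundle and write $\nabla\sigma=\mathcal A\sigma$. The one-form $\mathcal A$ changes by $-i(rN/L)\,d\theta_2$ under the first shift and is invariant under the second. By Stokes' theorem, with orientation $d\theta_1\wedge d\theta_2$, the Chern number is

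$$
\frac i{2\pi}\int_{[0,2\pi]^2}d\mathcal A=\frac i{2\pi}\int_0^{2\pi}\Bigl(-\frac{irN}L\Bigr)d\theta_2=\frac{rN}L.\qquad∎
$$

## 6. The limit $L\to\infty$

**Proof of Theorem B(e).** Fix $\kappa>0$ and $\mu\in\mathbb R$. Existence of the limit is the usual subadditivity argument.

Expand $H$ into the terms $xx'e^{-\kappa^2(x^2+x'^2)}(p_R^x)^*p_R^{x'}$. Assign to each term the interval $[R-m,R+m]$, where $m=\max(x,x')$. On the line, the terms whose interval contains a given bond have total norm at most

$$
B=\sum_{x,x'}2\max(x,x')\,xx'e^{-\kappa^2(x^2+x'^2)}<\infty .
$$

Let $H_n^\circ$ be the sum of the terms whose interval lies in $[0,n-1]$, acting on $\bigwedge\mathbb C^n$. It is a sum of squares of truncated $Q_R$, so it is nonnegative. Let $f(n)\ge-|\mu|n$ be the lowest eigenvalue of $H_n^\circ-\mu\mathcal N$.

Deleting the terms across one bond leaves even operators acting on two separate tensor factors. Hence $f(n+n')\le f(n)+f(n')+B$, and $f(n)/n$ converges by Fekete's lemma. On the ring of length $L$ we have $\|H-H_L^\circ\|\le B$. Thus $\alpha_\kappa(\mu)=-\lim f(n)/n$ exists. It is convex, being a limit of convex functions.

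Next fix $L\in6\mathbb N$. The determinant of $H$ on $\bigwedge^{L/3}\mathbb C^L$ is real analytic in $\kappa>0$, because the defining series converge locally uniformly where $\operatorname{Re}\kappa^2>0$. By (a), it vanishes for $\kappa\ge\kappa_0$. It therefore vanishes identically, and $E(L/3)=0$ for every $\kappa>0$.

It follows that $\alpha_\kappa(\mu)\ge\mu/3$. Also $\alpha_\kappa(\mu)=0$ for $\mu\le0$, since $H\ge0$ and $E(0)=0$. So the slope is zero on $\mu<0$, and by convexity every slope on $\mu>0$ is at least $\frac13$. ∎

**Proof of Theorem B(d).** By (a) and (b), $\alpha_\kappa(\mu)=\mu/3$ for $0\le\mu\le3(1-C\varepsilon)\varepsilon$.

For the upper bound, let $\Psi$ be the basis vector in which exactly the even sites are occupied. If $R\notin\mathbb Z$, every pair $R\pm x$ contains an odd site, so $q_R\Psi=0$. By (1), $\|q_R\Psi\|\le1+\rho$ for odd $R$, and $\|q_R\Psi\|\le\rho$ for even $R$. After enlarging $C$ and $\kappa_0$ if necessary,

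$$
E(L/2)\le\tfrac L2\,\varepsilon\bigl((1+\rho)^2+\rho^2\bigr)\le\tfrac L2(1+C\varepsilon)\varepsilon .
$$

Thus $\alpha_\kappa(\mu)\ge\frac12\bigl(\mu-(1+C\varepsilon)\varepsilon\bigr)$, which exceeds $\mu/3$ when $\mu>3(1+C\varepsilon)\varepsilon$. ∎

This completes the proof of Theorem B, and hence of Theorem A.
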